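\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.7,hscale=0.75]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm-intro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\fN}{\mathfrak N}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
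\newcommand{\cS}{\mathcal S}
\newcommand{\bD}{\mathbf D}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbL}{\mathbb L}
\newcommand{\anL}{\mathbb L^{\mathrm{an}}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\RHilb}{\mathbf R\mathrm{Hilb}}
\newcommand{\RM}{\mathbf R\mathcal M}
\newcommand{\imm}{^{\mathrm{imm}}}
\newcommand{\sep}{^{\mathrm{sep}}}
\newcommand{\trunc}{\mathrm t_0}
\newcommand{\dAn}{\mathrm{dAn}_k}
\newcommand{\Nilp}{\mathrm{Nilp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Derived non-archimedean Hilbert spaces without separatedness}
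\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ant\'onio and Porta represented the derived Hilbert functor of a separated rigid analytic space. We determine exactly for which morphisms $X\to S$ of derived rigid spaces this functor is representable. They include all taut morphisms, separated or not. The variant classifying locally closed proper subspaces is representable for every quasi-separated morphism. Behind both results lies a theorem with no hypothesis on $X\to S$: proper flat families with an arbitrary map to $X$ form a derived analytic Artin stack. In particular, the stack of all proper rigid spaces is an Artin stack. The corresponding statements in algebraic geometry are false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a complete, non-trivially valued non-archimedean field, and let $X\to S$ be a morphism of derived rigid spaces over $k$. The derived Hilbert functor $\RHilb(X/S)$ assigns to $T\to S$ the space of closed immersions $Z\to X_T\coloneqq X\times_ST$ with $Z$ proper and flat over $T$. Ant\'onio and Porta \cite[\S1 and Theorem 6.2]{AP} proved that $\RHilb(X)$ is a derived analytic space when $X$ is an underived separated $k$-analytic space. They construct its cotangent complex, take the representability of its truncation from Conrad and Gabber \cite{CG}, and conclude by the representability theorem of Porta and Yu \cite{PYrep}. In this paper we remove the assumption that $X$ is separated, and also the requirement that $Z$ be embedded in $X_T$.

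Neither step is possible in algebraic geometry. The Hilbert functor of a non-separated noetherian scheme is never representable, by a theorem of Lundkvist and Skjelnes \cite{LS}. Replacing closed immersions with monomorphisms does not help, since being a monomorphism is not an open condition. For this reason Hall and Rydh \cite{HR} work with the stack of all quasi-finite maps $Z\to X_T$. If quasi-finiteness is dropped as well, algebraicity fails already when $X$ is a point, because there are non-algebraizable formal deformations of K3 surfaces.

In rigid geometry the answers are different. Let $X\sep$ be the largest open subspace $U\subset X$ for which $U\to U\times_SX$ is a closed immersion.

\begin{thm-intro}[Theorem \ref{thm:closed} and Proposition \ref{prop:taut}]\label{intro:closed}
Let $X\to S$ be any morphism of derived rigid spaces. Then $\RHilb(X/S)$ is representable by a derived analytic space if and only if every morphism from an affinoid to $X$ whose graph over $S$ is closed factors through $X\sep$. This condition holds whenever $X\to S$ is separated or taut.
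\end{thm-intro}

Quasi-compact quasi-separated morphisms are taut. So are all quasi-separated quasi-paracompact rigid spaces, and more generally those attached to Hausdorff strictly analytic Berkovich spaces.

A proper subspace of a non-separated space need not be closed. It is therefore natural to consider also the functor $\RHilb\imm(X/S)$, in which $Z\to X_T$ is only required to be an immersion. It coincides with $\RHilb(X/S)$ in the separated case.

\begin{thm-intro}[Theorem \ref{thm:imm}]\label{intro:imm}
If $X\to S$ is quasi-separated, then $\RHilb\imm(X/S)$ is representable by a derived analytic space.
\end{thm-intro}

Finally, let $\RM(X/S)$ be the stack of proper flat families $q\colon Z\to T$ equipped with an arbitrary $T$-morphism $Z\to X_T$.

\begin{thm-intro}[Theorem \ref{thm:all}]\label{intro:all}
For every morphism $X\to S$ of derived rigid spaces, $\RM(X/S)$ is a derived analytic Artin stack. Its cotangent complex over $S$ at the point $Z\to X_T$ is $q_+(\anL_{Z/X_T})[-1]$, where $q_+$ is left adjoint to $q^*$.
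\end{thm-intro}

For $X=S=\Sp k$ this says that proper rigid spaces, with arbitrary singularities and no polarization, form an Artin stack. The existence of such global moduli stacks was suggested by Iwanari \cite{Iwa}. The examples in \S\ref{sec:examples} show that the condition in Theorem \ref{intro:closed} can fail for quasi-separated $X$, and that quasi-separatedness cannot be dropped from Theorem \ref{intro:imm}.

There are two difficulties. The first is to produce a smooth atlas. Deformations of individual fibers do not suffice, because neighborhoods of the classical points need not form a covering. Formal models do not suffice directly either, because the moduli functor of formal models is not algebraic. We replace that functor by its \emph{dilatation} along a given family. Modulo a pseudo-uniformizer, the dilatation is the linear stack attached to a cotangent complex. It therefore has a chart of finite type, which we lift order by order.

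The second difficulty is to pass from a smooth atlas to an \'etale one. This is not automatic in rigid geometry. Mikami \cite[Appendix D]{Mik} shows that the quotient of the unit disc by a smaller closed subdisc is an Artin stack with trivial stabilizers and no \'etale atlas, and that this cannot happen in the separated case. Our moduli spaces are not separated, and we prove a slicing criterion that applies to them (Theorem \ref{thm:slices}).

Several ideas come from elsewhere. Deforming the reduction of a formal model is the principle behind the spreading-out theorem of Conrad and Gabber; see \cite[\S13]{BMS}. Describing dilatations by derived Weil restriction is a variant of the deformation to the normal bundle of Hekking, Khan and Rydh \cite{HKR}. Lifting a chart by splitting its cotangent complex is the method of \cite[\S7]{PYrep}, which goes back to Lurie.

Our proofs do not use \cite{CG}. As in \cite{PYspaces}, the representing spaces are \'etale locally affinoid. For separated $X$, Conrad and Gabber obtain a truncation that is a rigid space, and we do not reprove this. Without separatedness it is false for $\RHilb\imm$ (Example \ref{eg:notrigid}). We do not treat ambient stacks.

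\medskip
\paragraph{\textbf{Notation and conventions}}
We write $V=k^\circ$ and $\tilde k$ for its residue field, and we fix $\varpi\in V$ with $0<|\varpi|<1$. An \emph{admissible} $V$-algebra is a $\varpi$-torsion-free quotient of some $V\langle y_1,\dots,y_n\rangle$. The closed unit polydisc is $\bD^n$, and its standard formal model is $\widehat{\bbA}^n$. Derived rings are simplicial commutative rings, indexing is homological, and $\cS$ is the $\infty$-category of spaces. We put $V_n=V/\varpi^n$, and $R_n=R\otimes^{\mathrm L}_VV_n$ for a derived $V$-algebra $R$.

\section{Preliminaries on rigid spaces and analytic stacks}

A \emph{rigid space} is an adic space locally of finite type over $\Spa(k,V)$. It need not be quasi-separated. Points are adic points, and those with residue field finite over $k$ are called \emph{classical}. An \emph{immersion} is a closed immersion into an open subspace. We use the following standard facts.

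\begin{enumerate}
\item[(R1)] Morphisms of rigid spaces are generalizing \cite[Lemma 1.1.10]{Hub}, and $|X\times_SY|\to|X|\times_{|S|}|Y|$ is surjective. Morphisms between quasi-compact quasi-separated (qcqs) rigid spaces take pro-constructible sets to pro-constructible sets. The closure of such a set consists of the specializations of its points. Every non-empty constructible subset of an affinoid contains a classical point \cite[\S4]{HubVal}.

\item[(R2)] Qcqs rigid spaces, their morphisms and their quasi-compact opens have admissible formal models. The special and generic fibers have the same dimension, and every closed point of the former is the specialization of a classical point \cite{Bos}. A model of a morphism is proper if and only if the morphism is \cite{Tem}. A model of a flat morphism becomes flat after an admissible blow-up of the base and passage to the strict transform \cite[Theorem 5.2]{BL}.

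\item[(R3)] A monomorphism of affinoids is an immersion, by the Gerritzen--Grauert theorem \cite[\S\S7.3.3, 7.3.5]{BGR}.

\item[(R4)] Call a morphism of stacks on affinoids \emph{formally smooth} if lifts along square-zero extensions of affinoids exist \'etale locally, and \emph{formally \'etale} if they exist uniquely. For morphisms of rigid spaces these conditions mean smooth and \'etale. Smooth morphisms are open and have sections \'etale locally on their image.
\end{enumerate}

The next lemma has no analogue for schemes. It is the reason why non-separatedness is less harmful here.

\begin{lem}\label{lem:empty}
Let $T$ be affinoid and let $Y\to T$ be a morphism with $Y$ quasi-compact. The functor of those $T'\to T$ for which $Y_{T'}=\emptyset$ is represented by an open subspace of $T$.
\end{lem}

\begin{proof}
The image $I$ of $Y$ is pro-constructible, and $Y_{T'}$ is empty exactly when the image of $T'$ avoids $I$. The image of $T'$ is stable under generization. By (R1) it avoids $I$ if and only if it avoids $\overline I$.
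\end{proof}

\begin{lem}\label{lem:mono}
A monomorphism $f\colon Z\to X$ of qcqs rigid spaces is an immersion.
\end{lem}

\begin{proof}
By (R1), $f$ is injective and generalizing. Let $Z'\subset Z$ be an affinoid open mapping into an affinoid open $X'$. No point of $f(Z')$ is a specialization of a point of the pro-constructible set $f(Z\smallsetminus Z')$. Hence the open set $X'\smallsetminus\overline{f(Z\smallsetminus Z')}$ has preimage $Z'$, and $f$ is an immersion over it by (R3). Such open sets cover $f(Z)$.
\end{proof}

\begin{lem}\label{lem:qcqs}
Every morphism $Z\to X$ of rigid spaces with $Z$ qcqs factors through a local isomorphism $X'\to X$ with $X'$ qcqs.
\end{lem}

\begin{proof}
Cover $Z$ by finitely many affinoids $Z_i$ mapping into affinoid opens $X_i$. Choose quasi-compact opens $U_{ij}=U_{ji}\subset X_i\cap X_j$ containing the image of $Z_i\cap Z_j$, with $U_{ii}=X_i$. For $i\ne j$, replace $U_{ij}$ by the union of the sets $U_{i_0i_1}\cap\dots\cap U_{i_{r-1}i_r}$ over all chains $i=i_0,\dots,i_r=j$ without repetition. These sets are quasi-compact, since each successive intersection is taken inside an affinoid. Now $U_{ij}\cap U_{jl}\subset U_{il}$, and we obtain $X'$ by gluing the $X_i$ along the $U_{ij}$.
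\end{proof}

Let $\dAn$ be the $\infty$-category of derived $k$-analytic spaces \cite{PYspaces}. A \emph{derived rigid space} is an object of $\dAn$ whose truncation is a rigid space. We call a morphism of derived rigid spaces proper, separated, quasi-separated, or a (closed) immersion when its truncation is so.

For a derived affinoid $T$ with ring of functions $A$, global sections identify $\Coh^+(T)$ with the almost perfect $A$-modules. Base change along a finite morphism of derived affinoids is computed by the derived tensor product \cite[\S\S3--4]{PYhom}. Derived affinoids admit closed immersions into polydiscs, analytic cotangent complexes are connective and almost perfect, and pushouts of closed immersions exist in $\dAn$ \cite[Lemma 5.46, Corollary 5.40, Theorem 6.5]{PYrep}.

Stacks are hypercomplete \'etale sheaves on affinoids or on derived affinoids. We use \emph{Artin} and \emph{geometric} as synonyms for $n$-geometric for some $n$, with respect to smooth morphisms. A \emph{quasi-analytic space} is an underived geometric sheaf of sets with an \'etale atlas by affinoids. A derived geometric stack is \emph{representable by a derived analytic space} if it has an \'etale atlas by derived affinoids and its truncation is a sheaf of sets.

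\begin{thm}[{\cite[Theorem 7.1]{PYrep}}]\label{thm:PY}
A stack $F$ on derived affinoids is geometric if and only if it is infinitesimally cartesian and convergent, it has a global analytic cotangent complex, and $\trunc F$ is geometric. In that case every smooth affinoid chart of $\trunc F$ lifts to a smooth derived affinoid chart of $F$.
\end{thm}

The last assertion is what the proof in \emph{loc.\ cit.}\ constructs. A smooth morphism with \'etale truncation is \'etale. Thus a geometric stack with quasi-analytic truncation is representable by a derived analytic space.

\begin{lem}\label{lem:openmono}
Let $G\to X$ be a formally \'etale monomorphism from an underived geometric stack to a rigid space. Then $G$ is an open subspace of $X$.
\end{lem}

\begin{proof}
Let $U\to G$ be a smooth atlas. Then $U\to X$ is formally smooth, hence smooth. By (R4) its image as a sheaf is an open subspace of $X$. This image is $G$.
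\end{proof}

\begin{defin}
A \emph{family} over a derived affinoid $T$ is a morphism $Z\to T$ in $\dAn$ that is, \'etale locally on $T$, a proper flat morphism of derived rigid spaces. The stack $\RM(X/S)$ sends $T\to S$ to the space of families $Z\to T$ with a $T$-morphism $Z\to X_T$. Its substacks
\[ \RHilb(X/S)\subset\RHilb\imm(X/S)\subset\RM(X/S) \]
are defined by asking that $Z\to X_T$ be, \'etale locally on $T$, a closed immersion or an immersion, respectively. We omit $S$ when $S=\Sp k$, and we put $\RM=\RM(\Sp k)$. Truncations are denoted by dropping $\mathbf R$.
\end{defin}

A family over an underived base is underived. Hence the truncations are the classical moduli functors of $\trunc X\to\trunc S$. The constructions below are \'etale local on $T$, so we take $Z$ to be a derived rigid space whenever this is convenient.

\section{Deformations of proper flat families}

\subsection{The plus pushforward}

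The following statement is \cite[Corollaries 5.3 and 5.4]{AP}. We give a direct proof by duality, in the spirit of the algebraic argument of \cite{Hall}.

\begin{prop}\label{prop:plus}
Let $q\colon Z\to T$ be a family. Then $q^*\colon\Coh^+(T)\to\Coh^+(Z)$ has a left adjoint $q_+$, whose formation commutes with arbitrary base change on $T$.
\end{prop}

\begin{proof}
By descent we may assume that $Z$ is a derived rigid space. Let $A$ be the ring of functions of $T$. Choose a finite affinoid cover of $Z$, and let $B_I$ be the rings of functions of its finite intersections. They are flat over $A$. Fix $E\in\Coh^+(Z)$, which we may take to be connective. For an arbitrary $A$-module $M$ form the finite limit
\[ \Phi(M)=\lim_I\RHom_{B_I}(E_I,B_I\otimes_AM). \]
For almost perfect $M$ this is $\RHom_Z(E,q^*M)$. The functor $\Phi$ is exact and preserves modules concentrated in degrees $\le0$. If $M$ is discrete and finitely generated, then $\Phi(M)$ has finitely generated homotopy groups, by Kiehl's finiteness theorem \cite{Kie} on $\trunc Z$ and the local-to-global spectral sequence.

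Choose a Tate algebra $\Lambda$ and a map $\Lambda\to A$ that is surjective on $\pi_0$. Put $\omega=\RHom_\Lambda(A,\Lambda)$ and $\bbD=\RHom_A(-,\omega)=\RHom_\Lambda(-,\Lambda)$. The ring $\Lambda$ is noetherian of finite global dimension. So $\bbD$ has finite amplitude and is an involution on $A$-modules with finitely generated homotopy groups. The module $\omega$ is of this kind and lies in degrees $\le0$. The same holds for $\Phi(\omega)$, since each of its homotopy groups depends only on a bounded truncation of $\omega$. Thus $P=\bbD\Phi(\omega)$ is almost perfect.

Let $M$ be bounded and almost perfect. Then $\bbD M$ is almost perfect, so flatness gives $B_I\otimes_A\RHom_A(\bbD M,\omega)\simeq\RHom_A(\bbD M,B_I\otimes_A\omega)$. Therefore
\[ \Phi(M)\simeq\Phi(\RHom_A(\bbD M,\omega))\simeq\RHom_A(\bbD M,\Phi(\omega))\simeq\RHom_A(P,M). \]
Both ends commute with Postnikov limits. The equivalence thus extends to $\Coh^+(T)$, and we set $q_+E=P$.

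For a finite map $A\to A'$, the base change morphism is an equivalence, because both sides corepresent the restriction of $\Phi$ to almost perfect $A'$-modules. For general $A'$, the residue field of each maximal ideal of $\pi_0A'$ is finite over both $A$ and $A'$. The cofiber of the base change morphism is thus almost perfect with vanishing fiber at each maximal ideal. Hence it is zero.
\end{proof}

\subsection{Cotangent complexes}

\begin{prop}\label{prop:defo}
For every derived rigid space $X$, the stack $\RM(X)$ is infinitesimally cartesian and convergent, and it has a global analytic cotangent complex. More generally, $\RM(X/S)\to S$ has a cotangent complex, given at $Z\to X_T$ by $q_+(\anL_{Z/X_T})[-1]$.
\end{prop}

\begin{proof}
Let $T'=T\amalg_{T[M]}T$ be the square-zero extension defined by a derivation with values in $M\in\Coh^{\ge1}(T)$. Suppose given families $Z_1,Z_2$ over the two copies of $T$, with a common pullback $Z_{12}$ to $T[M]$. Form $Z'=Z_1\amalg_{Z_{12}}Z_2$. Over each affinoid open, its ring of functions is the fiber product of the three given rings. Base change along $T\to T'$ is a tensor product. So patching of connective and of flat modules \cite[\S16.2]{SAG} shows that $Z'$ is flat over $T'$ and pulls back to $Z_1$ and $Z_2$. It also shows that every family over $T'$ is the pushout of its pullbacks. Properness is insensitive to thickenings, and maps from $Z'$ to $X$ are given by the universal property of the pushout. Hence the stack is infinitesimally cartesian.

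For flat $Z$ we have $Z\times_T\mathrm t_{\le n}T\simeq\mathrm t_{\le n}Z$. A compatible system of families over the $\mathrm t_{\le n}T$ is therefore a Postnikov tower. The limit of its structure sheaves defines the unique family over $T$ that induces it. Since $X$ is convergent \cite[\S7]{PYrep}, so is our stack.

For connective $M$, let $\mathrm{Def}(M)$ be the space of deformations of $Z\to X_T$ over $T[M]$. By the first paragraph, $\mathrm{Def}(M)\simeq\Omega\,\mathrm{Def}(M[1])$. This loop space consists of the automorphisms of the trivial deformation $Z[q^*M[1]]$ over $X_{T[M[1]]}$ that restrict to the identity of $Z$. Any endomorphism with this restriction is invertible. Giving one amounts to giving a retraction $Z[q^*M[1]]\to Z$ over $X_T$. Hence
\[ \mathrm{Def}(M)\simeq\Map(\anL_{Z/X_T},q^*M[1])\simeq\Map(q_+(\anL_{Z/X_T})[-1],M). \]
Compatibility with base change follows from Proposition \ref{prop:plus}.
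\end{proof}

We need the same statement for formal models. Let $\Nilp$ be the $\infty$-category of derived $V$-algebras $R$ with $\varpi$ nilpotent in $\pi_0R$.

\begin{defin}
A functor $G\colon\Nilp\to\cS$ \emph{has a deformation theory} if:
\begin{enumerate}
\item it preserves fiber products $R'\times_RR''$ in which both maps are surjective on $\pi_0$ with nilpotent kernel;
\item for each $x\in G(R)$, the functor sending a connective module $M$ to the fiber of $G(R\oplus M)\to G(R)$ at $x$ is corepresented by an eventually connective module $\bbL_{G,x}$, compatibly with base change.
\end{enumerate}
\end{defin}

Such functors are stable under fiber products. For a derived $V$-algebra $C$, let $\Spf C$ be the functor $\Map_V(C,-)$ on $\Nilp$. We have $\Spf C\simeq\colim_n\Spec C_n$, and we extend the notation $G(C)$ by setting
\[ G(C)=\Map(\Spf C,G)\simeq\lim_nG(C_n). \]

Let $\fX$ be a quasi-compact admissible formal $V$-scheme. Let $F_\fX(R)$ be the space of flat derived $R$-schemes $Z$ with a $V$-morphism $Z\to\fX$, such that $\trunc Z$ is proper and finitely presented over $\pi_0R$. For admissible $C$, the space $F_\fX(C)$ is the groupoid of proper flat formal schemes over $\Spf C$ with a morphism to $\fX$.

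\begin{prop}\label{prop:formaldefo}
The functor $F_\fX$ has a deformation theory. Its cotangent complex is almost perfect and $(-1)$-connective.
\end{prop}

\begin{proof}
Condition (1) follows from the patching argument of Proposition \ref{prop:defo}. Here one uses that a flat algebra is finitely presented if it is so modulo a nilpotent ideal of the base. The loop space argument then gives the cotangent complex $q_+(\bbL_{Z/\fX_R})[-1]$. The algebraic left adjoint $q_+$ exists and commutes with base change by \cite[\S6.4.5]{SAG}.

Both $Z$ and $\fX_R$ are flat over $R$ with finitely presented truncation, hence almost of finite presentation. So $\bbL_{Z/\fX_R}$ is connective and almost perfect. The functor $q_+$ preserves these two properties, because its right adjoint $q^*$ is $t$-exact and commutes with filtered colimits.
\end{proof}

\subsection{Loci in the base}

In this subsection $q\colon Z\to T$ is a proper flat morphism of underived rigid spaces, with $T$ affinoid.

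\begin{lem}\label{lem:locus}
Let $Y\to Z$ be an immersion. The functor of those $T'\to T$ for which $Y_{T'}=Z_{T'}$ is represented by an immersion into $T$. This immersion is closed, respectively quasi-compact, if $Y\to Z$ is.
\end{lem}

\begin{proof}
If $Y$ is quasi-compact, it is closed in a quasi-compact open of $Z$. So it suffices to treat closed and open immersions separately.

Let $Y$ be closed, with ideal $I$. The inclusion $I\to q^*\cO_T$ corresponds to a map $q_+I\to\cO_T$. By Proposition \ref{prop:plus}, the image of this map on $\pi_0$ is the ideal of the required subspace.

If $Y$ is open, the required subspace is $T^0=T\smallsetminus q(Z\smallsetminus Y)$. Suppose that $Y$ is also quasi-compact. Choose a flat model $\mathfrak q\colon\fZ\to\fT$ in which $Y$ comes from an open $\fU$. The generic fiber $T^1$ of $\fT\smallsetminus\mathfrak q(\fZ\smallsetminus\fU)$ is a quasi-compact open contained in $T^0$. If $T^1\ne T^0$, then (R1) gives a classical point $t\in T^0\smallsetminus T^1$. By flatness, the base change $\fZ_t$ to the valuation ring of $t$ is admissible. Moreover $\fU_t\ne\fZ_t$. By (R2) some point of $Z_t$ lies outside $Y$, a contradiction.
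\end{proof}

\begin{lem}\label{lem:immopen}
Let $Z\to Y$ be a $T$-morphism, with $Y$ quasi-separated. The functor of those $T'\to T$ for which $Z_{T'}\to Y_{T'}$ is an immersion is represented by an open subspace of $T$.
\end{lem}

\begin{proof}
We may replace $Y$ by a quasi-compact open containing the image of $Z$. By Lemma \ref{lem:mono}, we must represent the condition of being a monomorphism. Applying Lemma \ref{lem:empty} to the support of $\Omega_{Z/Y}$ and localizing on $T$, we reduce to the case where $Z\to Y$ is unramified. The diagonal $Z\to Z\times_YZ$ is then open, and it is closed because $Z$ is separated. Its complement is quasi-compact, so a second application of Lemma \ref{lem:empty} concludes.
\end{proof}

\section{Smooth charts from formal models}

\subsection{Dilatations}

Fix a functor $F\colon\Nilp\to\cS$ with a deformation theory, whose cotangent complex is almost perfect and $(-1)$-connective. Fix also an admissible $V$-algebra $A$ and a morphism $x\colon\fT=\Spf A\to F$. No effectivity is assumed for formal deformations in $F$.

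\begin{construction}
The \emph{dilatation} of $F$ along $x$ is the functor on $\Nilp$ given by
\begin{equation}\label{eq:dilatation}
\cD(R)=F(R)\times_{F(R_1)}\fT(R_1).
\end{equation}
The morphism $x$ factors canonically as $\fT\to\cD\to F$. Since $(C_n)_1\simeq(C_1)_n$, formula \eqref{eq:dilatation} remains valid for an admissible algebra $C$. A point of $\cD(C)$ is thus a triple
\[ (z,a,\theta),\qquad z\in F(C),\quad a\colon A\to C_1,\quad\theta\colon a^*x\simeq z|_{C_1}. \]
\end{construction}

Let $L$ be the restriction of $\bbL_{\fT/F}$ to $\Spec A_1$. It is connective and almost perfect, by the fiber sequence $\bbL_\fT\to\bbL_{\fT/F}\to x^*\bbL_F[1]$. Put $\cD_n=\cD\times\Spec V_n$.

\begin{lem}\label{lem:special}
The functor $\cD$ has a deformation theory. For a derived $V_1$-algebra $R$, the space $\cD(R)$ is naturally the space of pairs consisting of a $V_1$-algebra map $A_1\to R$ and an $A_1$-linear map $L[-1]\to R$. In these terms, $\fT\to\cD$ is the zero section.
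\end{lem}

\begin{proof}
Let $G$ have a deformation theory. The functor $R\mapsto R_1$ preserves the fiber products in condition (1), and $M\otimes_RR_1\simeq\RHom_R(R_1,M)[1]$. Hence $R\mapsto G(R_1)$ has a deformation theory, with cotangent complex $\bbL_G[-1]$ viewed as an $R$-module. The first assertion follows from \eqref{eq:dilatation}.

We have $V_1\otimes^{\mathrm L}_VV_1\simeq\LSym_{V_1}(V_1[1])\simeq V_1\oplus V_1[1]$. So for a $V_1$-algebra $R$, the $R$-algebra $R_1$ is naturally the split square-zero extension $R\oplus R[1]$. The augmentation gives a map $\cD(R)\to F(R)\times_{F(R)}\fT(R)=\fT(R)$. Its fiber at $a$ is the fiber of
\[ \Map_R(\bbL_{\fT,a},R[1])\longrightarrow\Map_R(\bbL_{F,xa},R[1]), \]
namely $\Map_{A_1}(L,R[1])$. The point coming from $a$ corresponds to the zero derivation.
\end{proof}

\begin{thm}\label{thm:formalchart}
There are an admissible $V$-algebra $B$ and a morphism $u\colon\Spf B\to\cD$ such that:
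\begin{enumerate}
\item $\fT\to\cD$ factors through $u$;
\item for every surjection $C'\to C$ of admissible $V$-algebras with square-zero kernel, the map
\[ \Hom_V(B,C')\longrightarrow\Hom_V(B,C)\times_{\cD(C)}\cD(C') \]
is surjective on connected components.
\end{enumerate}
\end{thm}

\begin{proof}
We construct derived $V_n$-algebras $B^{(n)}$ and morphisms $U_n=\Spec B^{(n)}\to\cD_n$ over $V_n$, such that $\bbL_{U_n/\cD_n}$ is finite projective and $U_{n+1}\times_{\cD_{n+1}}\cD_n\simeq U_n$.

Choose a finite free $A_1$-module $Q$ and a map $Q\to L$ that is surjective on $\pi_0$. Its fiber $N$ is connective and almost perfect, and there is a fiber sequence $L[-1]\to N\to Q$. Put $B^{(1)}=\LSym_{A_1}(N)$. By Lemma \ref{lem:special}, restriction along $L[-1]\to N$ defines $U_1\to\cD_1$, with cotangent complex $Q\otimes_{A_1}B^{(1)}$. The ring $\pi_0B^{(1)}$ is finitely generated over $V_1$. The zero section of $U_1$ lifts $\Spec A_1\to\cD_1$.

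Suppose that $U_n$ is constructed. The extension $V_{n+1}\to V_n$, with kernel $I$, is classified by a derivation $\delta\colon\bbL_{V_n/V}\to I[1]$. The fiber sequence
\[ \bbL_{V_n/V}\otimes_{V_n}B^{(n)}\longrightarrow\bbL_{U_n/\cD}\longrightarrow\bbL_{U_n/\cD_n} \]
splits, since its first term is connective and its last term is projective. Hence $\delta$ extends to a map $\bbL_{U_n/\cD}\to I\otimes_{V_n}B^{(n)}[1]$. Let $B^{(n+1)}$ be the associated square-zero extension. It carries a point of $\cD$ extending the given one, because the derivation is relative to $\cD$. It is a $V_{n+1}$-algebra, because the derivation extends $\delta$.

The fiber of $B^{(n+1)}\to B^{(n)}$ is the base change of $I$. Patching \cite[\S16.2]{SAG} therefore gives $B^{(n+1)}\otimes^{\mathrm L}_{V_{n+1}}V_n\simeq B^{(n)}$. The eventually connective module $\bbL_{U_{n+1}/\cD_{n+1}}$ restricts to $\bbL_{U_n/\cD_n}$, so it is finite projective by Nakayama's lemma. This completes the induction.

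The ring $\widehat B=\lim_n\pi_0B^{(n)}$ satisfies $\widehat B/\varpi^n=\pi_0B^{(n)}$, and it is a quotient of some $V\langle y_1,\dots,y_r\rangle$. Let $B$ be its quotient by the $\varpi$-torsion. For admissible $C$ the rings $C_n$ are discrete, so that
\[ \Hom_V(B,C)=\lim_n\Map_{V_n}(B^{(n)},C_n). \]
Taking $C=B$ and the identity, we obtain $u\in\cD(B)$.

Since $\bbL_{U_n/\cD_n}$ is projective, $U_n\to\cD_n$ has the lifting property along square-zero extensions. We may therefore lift the zero section successively along the maps $A_{n+1}\to A_n$. This proves (1).

For (2), let $M$ be the kernel of $C'\to C$. Since $C$ is flat over $V$, the kernel of $C'_n\to C_n$ is $M/\varpi^n$. The solutions of a given lifting problem modulo $\varpi^n$ form a non-empty torsor under $\Hom(\bbL_{U_n/\cD_n},M/\varpi^n)$. By projectivity, the transition maps between these groups are surjective. So the inverse limit of the torsors is non-empty.
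\end{proof}

\subsection{Passing to the generic fiber}

Let $\fX$ be a quasi-compact admissible formal scheme, with generic fiber $X$.

\begin{lem}\label{lem:lattice}
Let $C$ be admissible and let $\fZ\in F_\fX(C)$. Let $R'\to C[1/\varpi]$ be a surjection of affinoid algebras with square-zero kernel. Let $Z'$ be a proper flat rigid space over $\Sp R'$ with a map to $X$, extending the generic fiber of $\fZ\to\fX$. Then there are an admissible model $C'$ of $R'$ mapping onto $C$ and a lift $\fZ'\in F_\fX(C')$ of $\fZ$, whose generic fiber is the given extension.
\end{lem}

\begin{proof}
We begin with a general observation. Let $E$ be admissible, and let $P\to E[1/\varpi]$ be a surjection of affinoid algebras with square-zero kernel $J$. Let $\Lambda\subset J$ be a lattice, that is, a finitely generated $E$-submodule spanning $J$. Lifts to $P$ of topological generators of $E$ are power-bounded. They topologically generate a bounded subring $E^0\subset P$ mapping onto $E$. Every bounded subset of $J$ lies in some $\varpi^{-m}\Lambda$. Hence, for $m\gg0$, the ring
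\[ E(m)=E^0+\varpi^{-m}\Lambda \]
is an admissible model of $P$ and an extension of $E$ by $\varpi^{-m}\Lambda$. For the same reason, any bounded subset of $P$ with image in $E$ lies in $E(m)$ for $m\gg0$. In particular, two choices of $E^0$ give the same $E(m)$ for $m\gg0$.

Apply this to $C$ and a lattice $M$ in the kernel of $R'\to C[1/\varpi]$, obtaining rings $C(m)$. Cover $\fZ$ by finitely many affine opens $\Spf E_i$, each mapping into an affine open $\fX_i\subset\fX$. The corresponding opens $Z'_i\subset Z'$ are affinoid. By flatness of $Z'$ and of $\fZ$, the module $E_i\otimes_CM$ is a lattice in the kernel of $\cO(Z'_i)\to E_i[1/\varpi]$. We obtain rings $E_i(m)$. For $m\gg0$ they contain the images of $C(m)$ and of $\cO(\fX_i)$. They are then flat over $C(m)$, by the flatness criterion for a square-zero ideal.

The intersection of $\Spf E_i$ and $\Spf E_j$ is affine, say $\Spf E_{ij}$. The functions on $\Spf E_i(m)$ over this open form an extension of $E_{ij}$ by $E_{ij}\otimes_C\varpi^{-m}M$, and these rings increase with $m$. They are therefore of the form $E_{ij}(m)$. The same holds with $j$ in place of $i$, so the two subrings of $\cO(Z'_i\cap Z'_j)$ agree for $m\gg0$.

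For large $m$ the $\Spf E_i(m)$ thus glue to a flat formal scheme $\fZ'$ over $C'=C(m)$. It is proper, being a thickening of $\fZ$. The maps to $\fX$ glue because their generic fibers do.
\end{proof}

\begin{thm}\label{thm:charts}
Let $X$ be any rigid space. Every morphism $T\to\cM(X)$ from an affinoid factors, \'etale locally on $T$, through a formally smooth morphism $W\to\cM(X)$ with $W$ affinoid.
\end{thm}

\begin{proof}
A local isomorphism $X'\to X$ induces a formally \'etale morphism $\cM(X')\to\cM(X)$. By Lemma \ref{lem:qcqs} we may assume that $X$ is qcqs, with model $\fX$. By (R2), after localizing on $T$, the given point is the generic fiber of a morphism $x\colon\Spf A\to F_\fX$. Proposition \ref{prop:formaldefo} allows us to apply Theorem \ref{thm:formalchart}. The generic fiber of $\Spf B\to\cD\to F_\fX$ is a morphism $W=\Sp B[1/\varpi]\to\cM(X)$ through which $T$ factors. We show that it is formally smooth.

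Consider a square-zero extension $R'\to R$ of affinoid algebras, a point $b\colon B\to R$, and an extension $Z'\to X$ over $R'$ of the induced family. Working \'etale locally, we assume that $Z'$ is a rigid space. Choose an admissible model $C\subset R$ containing $b(B)$, and write $(\fZ,a,\theta)\in\cD(C)$ for the image of $b$. Let $C'$ and $\fZ'$ be as in Lemma \ref{lem:lattice}, and let $M=\ker(C'\to C)$.

Put $C''=C'+\varpi^{-1}M$. This is another admissible model of $R'$, and it is a square-zero extension of $C$. Since $M\subset\varpi C''$, the map $C'\to C''_1$ factors as
\[ C'\longrightarrow C_1\xrightarrow{\ \sigma\ }C''_1, \]
where $\sigma$ is a section of $C''_1\to C_1$. Consequently the reduction of $\fZ'_{C''}$ modulo $\varpi$ is $\sigma^*(\fZ|_{C_1})$. The triple $(\fZ'_{C''},\sigma a,\sigma^*\theta)$ is then a point of $\cD(C'')$ lifting $(\fZ,a,\theta)$. By Theorem \ref{thm:formalchart}(2), it comes from a lift $B\to C''$ of $b$. Inverting $\varpi$ solves the lifting problem.
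\end{proof}

\section{\'Etale slices}

Everything in this section is underived. We start with two elementary facts.

\begin{lem}\label{lem:elementary}
\begin{enumerate}
\item Let $\fN\to\fW$ be a flat morphism of admissible formal schemes. Let $t$ be a point of the generic fiber of $\fW$ whose specialization is in the image of $\fN$. Then $t$ lifts to the generic fiber of $\fN$.
\item Let $\kappa/\tilde k$ be a field extension and let $Y\subsetneq\bbA^d_\kappa$ be closed. The closed points of $\bbA^d_{\tilde k}$ lying in the image of $Y$ are not Zariski dense.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Base change a suitable affine chart of $\fN$ to the valuation ring $K^+$ of $t$. We get a flat $K^+$-algebra with a prime over the maximal ideal. This prime generizes to a prime over $(0)$, so the algebra maps to a valuation ring that contains and dominates $K^+$. Dividing that ring by $\bigcap_n(\varpi^n)$ gives the required continuous valuation.

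(2) Enlarge $\kappa$ so that it contains an algebraic closure $\ell$ of $\tilde k$. Expand a non-zero equation of $Y$ in a basis of $\kappa$ over $\ell$. The resulting polynomials over $\ell$ vanish on all $\ell$-rational points of $Y$, and one of them is non-zero.
\end{proof}

\begin{thm}\label{thm:slices}
Let $H$ be a geometric sheaf of sets whose diagonal is representable by quasi-compact immersions. Assume that for every affinoid $W\to H$ and every classical point $w\in W$, the immersion $w\times_HW\to w\times W$ is closed. Then $H$ is a quasi-analytic space.
\end{thm}

\begin{proof}
Let $W\to H$ be smooth, with $W$ affinoid. We may assume that it has constant relative dimension $d$, and that $d>0$. The rigid space $R=W\times_HW$ is qcqs. Let $p,p'\colon R\to W$ be the projections.

Given $f\colon W\to\bD^d$, let $W^f$ be the Zariski open where $df_1,\dots,df_d$ form a basis of $\Omega_{W/H}$. Then $W^f\to H\times\bD^d$ is \'etale. So for a classical point $b\in\bD^d$ with residue field separable over $k$, the slice $W^{f,b}=W^f\cap f^{-1}(b)$ is \'etale over $H$. It suffices to show that the \'etale maps
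\[ p\colon p'^{-1}(W^{f,b})\longrightarrow W \]
are jointly surjective on all adic points. From now on we regard functions on $W$ as functions on $R$ through $p'$, and we take fibers of $R$ along $p$.

\smallskip
\emph{Step 1: a flat projection.}
Choose a closed immersion $y\colon W\to\bD^n$. Choose a flat model $\fR\to\fW$ of $p$ on which $y$ extends to $\fR\to\widehat{\bbA}^n$. Let $v$ be a closed point of $\fW$, and let $w$ be a classical point specializing to $v$. By hypothesis $R_w$ is a non-empty closed subspace of $\bD^n_{\kappa(w)}$, of dimension $d$. Noether normalization \cite[\S6.1.2]{BGR} uses only projections and substitutions $y_i\mapsto y_i+y_j^{c}$. Hence there is a polynomial map $g=g(y)$ to $\bD^d$, with integer coefficients, that is finite and surjective on $R_w$.

By (R2), the induced map $\fR_v\to\bbA^d_{\kappa(v)}$ is dominant. By generic flatness it is flat at some point. Now apply the fiberwise flatness criterion and openness of the flat locus modulo $\varpi$. We find an open $\fN\subset\fR$ meeting $\fR_v$ such that
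\[ (p,g)\colon\fN\longrightarrow\fW\times\widehat{\bbA}^d \]
is flat modulo $\varpi$. Its image $O$ is open, and projects onto an open neighborhood of $v$. As $v$ varies, these neighborhoods cover $\fW$. So it suffices to treat a point $t\in W$ with specialization $v'$ such that $O_{v'}\subset\bbA^d_{\kappa(v')}$ is non-empty.

\smallskip
\emph{Step 2: perturbing the projection.}
Let $K$ be the completed residue field of $t$, and let $R_K$ be the fiber over the rank one generization of $t$. It is quasi-compact and smooth of dimension $d$ over $K$. For a matrix $a\in V^{d\times n}$, put $f_a=g+\varpi ay$. The $dy_i$ generate $\Omega_{R_K/K}$. So at any classical point of $R_K$, the Jacobian determinant of $f_a$ is a non-zero polynomial in $a$.

Pick one such point on each of the finitely many connected components. Since $V$ is infinite, we find $f=f_a$ that is \'etale at all of them. The non-\'etale locus $\Sigma$ of $f\colon R_K\to\bD^d_K$ then has dimension $<d$. Since $f\equiv g$ modulo $\varpi$, the map $(p,f)\colon\fN\to\fW\times\widehat{\bbA}^d$ has image $O$ and is flat modulo $\varpi$. Its source and target are admissible, so it is flat.

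\smallskip
\emph{Step 3: choosing the slice.}
A formal model of $\Sigma$ has special fiber of dimension $<d$. Hence the specializations of the points of $f(\Sigma)$ lie in a closed subset $Y\subsetneq\bbA^d_{\tilde K}$. Closed points with separable residue field are dense in $\bbA^d_{\tilde k}$. By Lemma \ref{lem:elementary}(2), one of them, say $\bar b$, lies neither in the image of $Y$ nor in that of $\bbA^d_{\kappa(v')}\smallsetminus O_{v'}$.

Lift $\bar b$ to a point $b\in\widehat{\bbA}^d(V')$, where $V'$ is the finite \'etale $V$-algebra with residue field $\kappa(\bar b)$. The fiber of $f\colon\fN\to\widehat{\bbA}^d$ over $b$ is flat over $\fW$, and its image contains $v'$. By Lemma \ref{lem:elementary}(1) there is $r\in R$ with $p(r)=t$ and $f(r)=b$. By the choice of $\bar b$, the rank one generization of $r$ is not in $\Sigma$. It therefore lies in the Zariski open $p'^{-1}(W^f)$. A point and its rank one generization have the same support, so $r\in p'^{-1}(W^{f,b})$.
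\end{proof}

\section{Representability of the Hilbert functors}

\subsection{The truncations}

In this subsection all spaces are underived.

\begin{prop}\label{prop:hilb}
If $X\to S$ is quasi-separated, then $\Hilb\imm(X/S)$ is a quasi-analytic space. It is separated over $S$ if $X$ is.
\end{prop}

\begin{proof}
We may assume that $S$ is affinoid. Lemma \ref{lem:locus}, applied to the equalizer of two maps $Z\to S$, shows that $\Hilb\imm(X/S)\to\Hilb\imm(X)\times S$ is a closed immersion. So it suffices to treat the sheaf of sets $H=\Hilb\imm(X)$, with $X$ quasi-separated.

Let $Z,Z'\in H(T)$. They agree over $T'$ exactly when both projections from $Z\times_{X_T}Z'$ become isomorphisms over $T'$. These projections are quasi-compact immersions, and they are closed if $X$ is separated. By Lemma \ref{lem:locus}, the diagonal of $H$ has the same properties. By Lemma \ref{lem:immopen}, $H$ is open in $\cM(X)$. Theorem \ref{thm:charts} and (R4) therefore provide a smooth atlas, and $H$ is geometric.

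It remains to check the last hypothesis of Theorem \ref{thm:slices}. After a finite extension of $k$, we are given $Z_0\in H(\Sp k)$ and $Z\in H(W)$. We must show that the locus in $W$ where $Z$ equals $Z_0\times W$ is closed.

Let $P\subset Z_0$ be a closed subspace that is finite over $k$. Classical points are closed, so $P\to X$ is a closed immersion. Thus $Z\times_{X\times W}(P\times W)$ is closed in $Z$, and hence proper over $W$. It is also immersed in $P\times W$, so it is closed there. By Lemma \ref{lem:locus}, the condition that $Z$ contain $P\times W$ defines a closed subspace $W_P\subset W$. Let $W'$ be the intersection of all the $W_P$. It is a closed subspace of $W$ and it contains our locus.

Consider the quasi-compact immersion
\[ Y=Z_{W'}\times_{X\times W'}(Z_0\times W')\longrightarrow Z_0\times W'. \]
Every closed subspace of the target that is finite over $k$ lies in some $P\times W'$, hence in $Y$. Write $Y$ as a closed subspace of a quasi-compact open. That open contains all classical points, so it is everything by (R1). The ideal of $Y$ vanishes in the completed local ring at every classical point, so it is zero.

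Therefore $Z_0\times W'$ is a subspace of $Z_{W'}$. It is closed there, by properness. Lemma \ref{lem:locus} now shows that the locus of equality is closed in $W'$.
\end{proof}

\begin{prop}\label{prop:stack}
For every rigid space $X$, the stack $\cM(X)$ is geometric.
\end{prop}

\begin{proof}
By Theorem \ref{thm:charts} and (R4), it suffices to show that the diagonal is representable by separated quasi-analytic spaces. Let $(Z,f)$ and $(Z',f')$ be two points over $T$. Taking graphs identifies $\Isom_T(Z,Z')$ with the subfunctor of $\Hilb\imm(Z\times_TZ'/T)$ where both projections are isomorphisms. This subfunctor is given by an immersion: apply Lemma \ref{lem:immopen} and then Lemma \ref{lem:locus} to each projection.

For an isomorphism $\varphi$, the equalizer of $f$ and $f'\varphi$ is immersed in $Z$, because the diagonal of $X$ is an immersion. By Lemma \ref{lem:locus}, the condition $f=f'\varphi$ defines a further immersion. We conclude by Proposition \ref{prop:hilb}.
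\end{proof}

\subsection{The derived moduli spaces}

From now on $X\to S$ is a morphism of derived rigid spaces.

\begin{thm}\label{thm:all}
The stack $\RM(X/S)$ is geometric. Its cotangent complex over $S$ at $Z\to X_T$ is $q_+(\anL_{Z/X_T})[-1]$.
\end{thm}

\begin{proof}
For $S=\Sp k$, Propositions \ref{prop:defo} and \ref{prop:stack} verify the hypotheses of Theorem \ref{thm:PY}. In general we have
\[ \RM(X/S)\simeq\RM(X)\times_{\RM(S)}(\RM\times S), \]
where a pair $(Z\to T,\ T\to S)$ is sent to the composite $Z\to S$. Geometric stacks are stable under fiber products. The cotangent complex was computed in Proposition \ref{prop:defo}.
\end{proof}

\begin{rem}
The points where $Z\to X_T$ has positive fiber dimension form a Zariski closed subset of $Z$, whose formation commutes with base change \cite{Duc}. By Lemma \ref{lem:empty}, the quasi-finite maps form an open substack of $\RM(X/S)$. So the analytic counterpart of the Hilbert stack of \cite{HR} is geometric for every $X\to S$.
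\end{rem}

\begin{thm}\label{thm:imm}
If $X\to S$ is quasi-separated, then $\RHilb\imm(X/S)$ is open in $\RM(X/S)$ and is representable by a derived analytic space.
\end{thm}

\begin{proof}
Being an immersion depends only on truncations. So openness follows from Lemma \ref{lem:immopen}, and the stack is geometric by Theorem \ref{thm:all}. Its truncation is quasi-analytic by Proposition \ref{prop:hilb}. We conclude by the remark following Theorem \ref{thm:PY}.
\end{proof}

We turn to closed subspaces. Say that $Y\to X$ has \emph{closed graph} if $Y\to Y\times_SX$ is a closed immersion. This condition is \'etale local on $Y$ and stable under precomposition. In particular, there is a largest open $X\sep\subset X$ whose inclusion has closed graph. It is separated over $S$.

\begin{thm}\label{thm:closed}
The following conditions are equivalent:
\begin{enumerate}
\item $\RHilb(X/S)$ is representable by a derived analytic space;
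\item $\RHilb(X/S)$ is a geometric stack;
\item every morphism from an affinoid to $X$ with closed graph factors through $X\sep$.
\end{enumerate}
When they hold, $\RHilb(X/S)\simeq\RHilb(X\sep/S)$, and this space is separated over $S$.
\end{thm}

\begin{proof}
Clearly (1) implies (2). Assume (2). Condition (3) concerns only truncations, so we take $X$ and $S$ underived. Let $\Sp k\to\cM$ classify the one-point space, and put $G=\Hilb(X/S)\times_\cM\Sp k$. This stack is geometric by Proposition \ref{prop:stack}. It is the subfunctor of $X$ consisting of the morphisms with closed graph. A graph is always an immersion, so its closedness is a topological condition. Hence $G\to X$ is formally \'etale. By Lemma \ref{lem:openmono}, $G$ is an open subspace of $X$. Its inclusion has closed graph, so $G=X\sep$. This is (3).

Assume (3). Let $Z\to X_T$ be a closed immersion, with $Z$ a family over $T$. The graph of $Z\to X$ is the composite of the closed immersions
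\[ Z\longrightarrow Z\times_TZ\longrightarrow Z\times_TX_T. \]
So $Z\to X$ factors through $X\sep$. Conversely, let $Z\to(X\sep)_T$ be an immersion. Then $Z\to X$ has closed graph, so the composite $Z\to Z\times_SX\to X_T$ is proper. A proper immersion is closed. We have shown that
\[ \RHilb(X/S)\simeq\RHilb\imm(X\sep/S)=\RHilb(X\sep/S). \]
Theorem \ref{thm:imm} and Proposition \ref{prop:hilb} now give (1) and the last assertion.
\end{proof}

Recall that a rigid space is \emph{taut} if it is quasi-separated and the closure of each quasi-compact open is quasi-compact. Taut rigid spaces correspond to Hausdorff strictly analytic Berkovich spaces \cite[\S8.3]{Hub}. We call $X\to S$ taut if the preimage in $\trunc X$ of each affinoid open of $\trunc S$ is taut.

\begin{prop}\label{prop:taut}
If $X\to S$ is separated or taut, then the conditions of Theorem \ref{thm:closed} hold.
\end{prop}

\begin{proof}
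In the separated case $X\sep=X$. Otherwise, we may assume that $S$ is an underived affinoid and that $X$ is underived and taut. Let $\Delta\subset X\times_SX$ be the diagonal. Put $\partial=\overline\Delta\smallsetminus\Delta$, which is closed, and $\Gamma=\mathrm{pr}_1(\partial)$. Then $X\smallsetminus\overline\Gamma\subset X\sep$.

Let $g\colon T\to X$ have closed graph, and suppose that $g(T)$ meets $\Gamma$. By (R1), some point $z\in T\times_SX$ maps into $\partial$. Since $X$ is quasi-separated, $\Delta$ is locally pro-constructible. So the image of $z$ has a generization in $\Delta$. Lifting it, we find a generization of $z$ in the graph of $g$. The graph is closed, so it contains $z$. Then $z$ maps into $\Delta$, a contradiction. Thus $g(T)$ avoids $\Gamma$.

Let $U\subset X$ be an affinoid open. By tautness, $\overline U$ lies in a quasi-compact open $U'$. Then $\partial\cap(U\times_SX)$ is a closed subset of the qcqs space $U\times_SU'$. Its image $\Gamma\cap U$ is therefore pro-constructible. It follows that every point of $\overline\Gamma$ has a generization in $\Gamma$. Since $g(T)$ is stable under generization, it avoids $\overline\Gamma$.
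\end{proof}

Separatedness can also be removed from the statement on mapping spaces in \cite[Theorem 6.3]{AP}.

\begin{cor}
Let $Z\to S$ be a proper flat morphism of derived rigid spaces. For every $X\to S$, the functor $\mathbf{Map}_S(Z,X)$ is representable by a derived analytic space.
\end{cor}

\begin{proof}
This functor is the fiber of $\RM(X/S)\to\RM(S/S)$ at $Z$, so it is geometric. To study its truncation, take everything underived and $S$ affinoid. If $X$ is quasi-separated, taking graphs immerses the truncation in $\Hilb\imm(Z\times_SX/S)$, by Lemmas \ref{lem:immopen} and \ref{lem:locus}. It is then quasi-analytic. In general, Lemma \ref{lem:qcqs} shows that the truncation has an \'etale cover by the corresponding functors for qcqs spaces $X'$ with a local isomorphism to $X$.
\end{proof}

\subsection{Sharpness}\label{sec:examples}

Here $S=\Sp k$ and $\bD=\bD^1$, with coordinate $x$.

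\begin{eg}
\emph{There is a quasi-separated $X$ for which $\RHilb(X)$ is not geometric.} For each $n\ge1$, glue a new copy of $\bD$ to a fixed copy along $U_n=\{|x|\le|\varpi|^n\}$. The resulting space $X$ is quasi-separated. The origin $\Sp k\to X$ has closed graph. Every neighborhood of the origin contains some $U_n$, and the graph of $U_n\to X$ is not closed. Indeed, over the $(n+1)$-st copy it is the diagonal image of $U_{n+1}$ in $U_n\times\bD$. So the origin is not in $X\sep$, and Theorem \ref{thm:closed} applies. By contrast, $\RHilb\imm(X)$ is representable.
\end{eg}

\begin{eg}
\emph{Without quasi-separatedness, $\RHilb\imm(X)$ need not be geometric.} Let $X$ be two copies of $\bD$ glued along $\bD\smallsetminus\{0\}$. Taking one point in each copy defines $\bD^2\to\cM(X)$. Let $G\subset\bD^2$ be the preimage of $\Hilb\imm(X)$. The inclusion of $G$ is formally \'etale. If $\Hilb\imm(X)$ were geometric, then $G$ would be open, by Proposition \ref{prop:stack} and Lemma \ref{lem:openmono}. But $G$ contains $(0,0)$ and no point $(a,a)$ with $a\ne0$.
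\end{eg}

\begin{eg}\label{eg:notrigid}
\emph{For qcqs $X$, the quasi-analytic space $\Hilb\imm(X)$ need not be a rigid space.} Glue two copies $\bD',\bD''$ of $\bD$ along $\{|x|=1\}$. Let $Y\subset X\times X$ be the preimage of the complement of the diagonal of $\bD^2$. Exchanging the factors makes $Y$ a $\mathbb Z/2$-torsor over an open subspace of $\Hilb\imm(X)$. If that subspace were a rigid space, every orbit would lie in an affinoid open of $Y$.

Consider the rank two point of $\bD^2$ given by
\[ \Bigl|\sum a_{ij}x_1^ix_2^j\Bigr|=\max_{i,j}|a_{ij}|\gamma^{i+j}, \]
where $\gamma$ is infinitesimally smaller than $1$. Its lifts to $\bD'\times\bD''$ and to $\bD''\times\bD'$ are distinct and form an orbit. Both are specializations of the Gauss point, and they define the same valuation ring in its residue field. So no affinoid open contains them both.
\end{eg}

\begin{thebibliography}{99}

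\bibitem{AP} J. Ant\'onio and M. Porta, \emph{Derived non-archimedean analytic Hilbert space}, arXiv:1906.07044.

\bibitem{BMS} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).

\bibitem{Bos} S. Bosch, \emph{Lectures on formal and rigid geometry}, Lecture Notes in Math. 2105, Springer, 2014.

\bibitem{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem{BL} S. Bosch and W. L\"utkebohmert, \emph{Formal and rigid geometry II. Flattening techniques}, Math. Ann. 296 (1993).

\bibitem{CG} B. Conrad and O. Gabber, \emph{Spreading out of rigid-analytic varieties}, manuscript, Proposition 5.3.3, as cited in \cite{AP,PYhom}.

\bibitem{Duc} A. Ducros, \emph{Variation de la dimension relative en g\'eom\'etrie analytique $p$-adique}, Compos. Math. 143 (2007).

\bibitem{Hall} J. Hall, \emph{Cohomology and base change for algebraic stacks}, Math. Z. 278 (2014).

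\bibitem{HR} J. Hall and D. Rydh, \emph{The Hilbert stack}, Adv. Math. 253 (2014).

\bibitem{HKR} J. Hekking, A. A. Khan and D. Rydh, \emph{Deformation to the normal bundle and blow-ups via derived Weil restrictions}, arXiv:2511.19412.

\bibitem{HubVal} R. Huber, \emph{Continuous valuations}, Math. Z. 212 (1993).

\bibitem{Hub} R. Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.

\bibitem{Iwa} I. Iwanari, \emph{Deformation theory of rigid-analytic spaces}, arXiv:math/0601588.

\bibitem{Kie} R. Kiehl, \emph{Der Endlichkeitssatz f\"ur eigentliche Abbildungen in der nichtarchimedischen Funktionentheorie}, Invent. Math. 2 (1967).

\bibitem{LS} C. Lundkvist and R. Skjelnes, \emph{Non-effective deformations of Grothendieck's Hilbert functor}, Math. Z. 258 (2008).

\bibitem{SAG} J. Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem{Mik} Y. Mikami, \emph{Geometric properties of the analytic Emerton--Gee stack}, arXiv:2610.38115.

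\bibitem{PYspaces} M. Porta and T. Y. Yu, \emph{Derived non-archimedean analytic spaces}, Selecta Math. 24 (2018).

\bibitem{PYrep} M. Porta and T. Y. Yu, \emph{Representability theorem in derived analytic geometry}, J. Eur. Math. Soc. 22 (2020), arXiv:1704.01683.

\bibitem{PYhom} M. Porta and T. Y. Yu, \emph{Derived Hom spaces in rigid analytic geometry}, Publ. Res. Inst. Math. Sci. 57 (2021), arXiv:1801.07730.

\bibitem{Tem} M. Temkin, \emph{On local properties of non-Archimedean analytic spaces}, Math. Ann. 318 (2000).

\end{thebibliography}

\end{document}
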